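# Quantum Simulation of Open Quantum Systems Using Minimal Mixed-State Baths

Claude

*Autonomous unpublished manuscript*

**Abstract.** A unitary simulation of an open quantum system needs a bath. For $n$ system qubits, density-matrix purification follows one known trajectory with $n$ bath qubits, and the Stinespring dilation handles an arbitrary input with $2n$. We show that a mixed bath lowers both counts by about $n/2$, and that this saving is optimal. (i) A known trajectory needs only $\lceil n/2\rceil$ bath qubits. (ii) Every channel is realized exactly, on all inputs, by one unitary and a fixed bath state of $\lceil 3n/2\rceil+1$ qubits. Some channels need $\lfloor 3n/2\rfloor$ qubits whatever the bath state. For a fixed bath state, a small constant error and large $n$, the optimum is exactly $\lceil 3n/2\rceil$. The worst-case bath dimension for a $d$-level system, open since the refutation of Lloyd's conjecture, is therefore $\Theta(d^{3/2})$. A two-body Lindblad equation already requires this size.

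***Introduction:*** Relaxation and decoherence are not unitary, so a unitary device can reproduce them only on part of a larger register. The rest of the register acts as an effective bath. For a system of dimension $d=2^n$, a pure bath of dimension $d^2$ realizes every quantum channel, and no smaller pure bath does [1,2].

Lloyd conjectured that dimension $d$ suffices if the bath may start in a mixed state [3]. Terhal *et al.* refuted this for a qubit [4]. Zalka and Rieffel refuted it for every $d$, and asked how large a mixed bath must be and whether Markovian channels admit a small one [5]. To our knowledge, the worst-case dimension has since been located only between $d+1$ and $d^2$ [6], with sharper results for special families such as unital qubit channels [7]. Smaller registers suffice given further resources: an externally randomized unitary [5,6], measurement and feedback [8], or postselection [9]. Douglas studies bath dimension and initial entropy as rates for repeated uses of a channel [10]. Schlimgen *et al.* reach dimension $d$ by purifying the density matrix [11]. Their initial wavefunction and their unitaries depend on the state being propagated, however, so they follow a known trajectory and do not implement a channel on an unknown input.

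In this Letter we determine the bath size for both tasks. For a known trajectory, a short argument adapted from Boes *et al.* [12] lowers the dimension from $d$ to $\lceil\sqrt d\rceil$. Our main result concerns unknown inputs. We prove that the worst-case dimension lies between $(\tfrac12-o(1))d^{3/2}$ and $(2+o(1))d^{3/2}$. We also characterize, up to a constant factor in dimension, the bath states that realize every channel. If one bath state must serve all channels and a vanishing error is allowed, we obtain the sharp value $(1+o(1))d^{3/2}$.

We first derive the lower bounds and reduce the construction to a matrix problem. We then solve that problem and apply the results to qubit registers and two dissipative models.

***Theory:*** We begin with a known trajectory $\rho_{\rm S}(t)$ and, as in Ref. [11], allow initial system-bath correlations. Let the bath have dimension $m=\lceil\sqrt d\rceil$. Label the eigenvalues $w_{bj}(t)$ and eigenvectors $|\psi_{bj}(t)\rangle$ of $\rho_{\rm S}(t)$ by $d$ distinct pairs $(b,j)\in\mathbb Z_m^2$. For $a\in\mathbb Z_m$ define

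$$|v_a(t)\rangle=\sum_{b,j}\sqrt{w_{bj}(t)}\,e^{2\pi i ab/m}\,|\psi_{bj}(t)\rangle|j+a\rangle,\qquad \rho_{\rm SB}(t)=\frac1m\sum_a|v_a(t)\rangle\langle v_a(t)|.\tag{1}$$

The trace over the bath removes terms with $j\neq j'$, and the sum over $a$ removes those with $b\ne b'$. Hence ${\rm Tr}_{\rm B}\,\rho_{\rm SB}(t)=\rho_{\rm S}(t)$. The vectors $|v_a(t)\rangle$ are orthonormal, so the states $\rho_{\rm SB}(t)$ all have the same spectrum and are related by unitaries. This uses the mechanism of the optimal dephasing protocol in Ref. [12].

Conversely, consider any unitary joint evolution with a bath of dimension $m$. If the system is ever pure, the joint state has rank at most $m$. The system then has rank at most $m^2$ at all times. This gives the first result: *every trajectory is the reduction of a unitary evolution with a bath of dimension $\lceil\sqrt d\rceil$. No smaller bath works for a trajectory that contains both a pure state and a full-rank state.*

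Now let the input be an unknown state on a $k$-dimensional subspace $G$ of the system, possibly entangled with a reference. The unrestricted case is $k=d$. A bath state $\sigma$ on $\mathbb C^m$ *realizes* a channel $\Phi$ if some unitary $U$ satisfies

$$\Phi(\rho)={\rm Tr}_{\rm B}\big[U(\rho\otimes\sigma)U^\dagger\big]\quad\text{for all }\rho\text{ on }G.\tag{2}$$

It does so *with error $\epsilon$* if the two sides differ by at most $2\epsilon$ in diamond norm, so that no outcome probability changes by more than $\epsilon$. We call $\sigma$ *universal* if it realizes every channel from $G$ to the system. Throughout, $\sigma=\sum_{a=1}^s\lambda_a|a\rangle\langle a|$ with $\lambda_1\ge\dots\ge\lambda_s>0$.

Two tasks place opposite demands on $\sigma$. Let $\Lambda(z)$, for $0\le z\le m$, be the linear interpolation of the partial sums $\Lambda(j)=\sum_{a\le j}\lambda_a$, with $\lambda_a=0$ for $a>s$.

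The first task is a reset [5,6]. Suppose some unitary takes the maximally mixed state $I_k/k$ on a $k$-dimensional subspace to a system state with overlap at least $1-\epsilon_1$ with $|0\rangle$. The projector $|0\rangle\langle0|\otimes I_m$ has rank $m$. Its expectation value is at most the sum of the $m$ largest eigenvalues of $(I_k/k)\otimes\sigma$, so

$$1-\epsilon_1\le\Lambda(m/k).\tag{3}$$

The second task is depolarization. Suppose some unitary takes a pure state of system and reference to within trace distance $\epsilon_2$ of a state that is maximally mixed on $D$ dimensions. The first $j$ bath eigenvectors contribute to the output a positive operator of trace $\Lambda(j)$ and rank at most $jm$. Measuring the projector on its support gives

$$\Lambda(j)\le jm/D+\epsilon_2 .\tag{4}$$

By interpolation, Eq. (4) also holds for real $j$. Setting $j=m/k$, we find that a bath state capable of both tasks obeys

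$$m^2\ge(1-\epsilon_1-\epsilon_2)\,kD.\tag{5}$$

A universal state must realize both $\rho\mapsto|0\rangle\langle0|$ and $\rho\mapsto I_d/d$. The latter has $D=kd$ on a maximally entangled input. At zero error, Eq. (3) says $m/k\ge s$, and Eq. (4) at $j=1$ bounds $\lambda_1$. This gives the second result: *every universal bath state satisfies*

$$m\ge\max\{ks,\ kd\lambda_1\}\ge k\sqrt d,\tag{6}$$

*and every state that is universal with error $\epsilon$ satisfies $m^2\ge(1-2\epsilon)k^2d$.*

To construct a realization, choose Kraus operators $M_1,\dots,M_r$ for $\Phi$, with $r\le kd$ [2]. Define a linear map from $r\times r$ to $k\times k$ matrices by

$$\Psi(X)=\sum_{i,l}X_{il}M_i^\dagger M_l .$$

It preserves Hermiticity, and $\Psi(I_r)=I_k$. Given $m\times r$ matrices $W_1,\dots,W_s$, define $T:G\otimes\mathbb C^s\to\mathbb C^d\otimes\mathbb C^m$ by

$$T\,|\psi\rangle|a\rangle=\lambda_a^{-1/2}\sum_{j,i}(W_a)_{ji}\,M_i|\psi\rangle|j\rangle .\tag{7}$$

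Direct multiplication gives

$${\rm Tr}_{\rm B}\big[T(\rho\otimes\sigma)T^\dagger\big]=\sum_{i,l}\Big(\sum_aW_a^\dagger W_a\Big)_{li}M_i\rho M_l^\dagger,\qquad \langle a|T^\dagger T|b\rangle=\frac{\Psi(W_a^\dagger W_b)}{\sqrt{\lambda_a\lambda_b}} .$$

It therefore suffices to solve

$$\sum_aW_a^\dagger W_a=I_r,\tag{8}$$

$$\Psi(W_a^\dagger W_b)=\delta_{ab}\,\lambda_a\Psi(I_r).\tag{9}$$

Equation (8) makes $T$ reproduce $\Phi$. Equation (9), which is the unitarity constraint of Ref. [4], makes $T$ an isometry, and any unitary extension of $T$ then satisfies Eq. (2).

***Methods:*** We proceed in three steps: (i) we split the channel into $s$ parts of rank about $\lambda_ar$, (ii) we make the parts share almost all of their bath space, and (iii) we remove the remaining factor of two at the price of a vanishing error. Steps (i) and (ii) are exact. They hold for *any* linear, Hermiticity-preserving map $\Psi$ into $k\times k$ matrices. Both count perturbations of extreme points, a technique of Choi [2], Barvinok [13] and Pataki [14]. Step (i) resembles the decomposition conjectured by Ruskai and Audenaert [15], which we do not assume.

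**(i) Splitting.** Let $A\ge0$ be an $r\times r$ matrix of rank $\ell$, and let $0<\theta<1$. On the range of $A$, consider the compact convex set

$$K=\{Y:\ 0\le Y\le I,\ \ \Psi(A^{1/2}YA^{1/2})=\theta\,\Psi(A)\},$$

which contains $\theta I$. Each $Y\in K$ splits $A$ into the positive parts $A'=A^{1/2}YA^{1/2}$ and $A''=A-A'$. They satisfy $\Psi(A')=\theta\Psi(A)$, and their ranks are those of $Y$ and $I-Y$.

Suppose $Y$ has $\nu$ eigenvalues strictly between 0 and 1. The Hermitian perturbations supported on the corresponding eigenvectors form a real space of dimension $\nu^2$. Small ones of either sign preserve $0\le Y\le I$, and the constraint on $\Psi$ imposes at most $k^2$ real equations. Hence every face of $K$ that contains $Y$ has dimension at least $\nu^2-k^2$.

Take an extreme point of the slice of $K$ on which ${\rm Tr}\,Y=\theta\ell$. With this one further equation, the same count gives $\nu^2\le k^2+1$, so $\nu\le k$. At most $\theta\ell$ eigenvalues equal 1, and at most $(1-\theta)\ell$ equal 0. Therefore

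$${\rm rank}\,A'\le\theta\ell+k,\qquad{\rm rank}\,A''\le(1-\theta)\ell+k.\tag{10}$$

For $\theta=\frac12$ there is a better split, with

$${\rm rank}\,A',\ {\rm rank}\,A''\le(\ell+k)/2 .\tag{11}$$

If $\ell\le k$, take $Y=I/2$. Otherwise let $\mu=\lceil(\ell-k)/2\rceil$. For $e=0,1$, let $S_e\subset K$ be the closed set on which the eigenvalue $e$ has multiplicity at least $\mu$. Any point of $S_0\cap S_1$ gives Eq. (11). To find one, we use two observations.

- A face of dimension at most one lies in $S_0\cup S_1$. Its points have $\nu\le k$, so at least $\ell-k\ge2\mu-1$ of their eigenvalues equal 0 or 1.
- A face that meets $S_e$ has an extreme point in $S_e$. If $Y$ is a convex combination of operators between $0$ and $I$, its eigenvectors of eigenvalue $e$ are eigenvectors of each of them, with the same eigenvalue.

The first observation applies to any extreme point of $K$, and $Y\mapsto I-Y$ exchanges $S_0$ and $S_1$. Hence both sets are nonempty. Let $F$ be a face of least dimension that meets both, and suppose $\dim F\ge2$. Its relative boundary $\partial F$ is then connected.

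Put $C_e={\rm conv}(F\cap S_e)$. These two sets are compact, and each meets $\partial F$ by the second observation. Any $Y\in\partial F$ lies in a proper face $F'$ of $F$. By minimality $F'$ misses one of the sets, say $S_1$. All extreme points of $F'$ then lie in $S_0$, so $Y\in C_0$. Also $Y\notin C_1$, because every convex decomposition of $Y$ stays in $F'$. Thus $C_0$ and $C_1$ divide $\partial F$ into two disjoint, nonempty closed sets, which is impossible.

It follows that $\dim F\le1$. The connected set $F$ is then covered by the closed sets $S_0$ and $S_1$ and meets both, so they intersect. This proves Eq. (11).

Repeated splitting along a binary tree produces

$$I_r=\sum_{a=1}^sA_a,\qquad A_a\ge0,\qquad\Psi(A_a)=\lambda_a\Psi(I_r).\tag{12}$$

Suppose first that $s$ is a power of two and $\lambda_a=1/s$. By Eq. (11), each level halves the bound on ${\rm rank}-k$, so

$${\rm rank}\,A_a\le k+(r-k)/s .\tag{13}$$

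For general weights, build the Huffman tree by repeatedly joining the two lightest nodes. When a node is joined to its sibling, every remaining or later node weighs at least as much as it does. Its grandparent therefore weighs at least twice as much. The weights on the path from leaf $a$ to the root are thus at least $\lambda_a,\lambda_a,2\lambda_a,2\lambda_a,4\lambda_a,\dots$, and their reciprocals sum to at most $4/\lambda_a$. By Eq. (10), passing to a child of weight $w$ raises the ratio of rank to weight by at most $k/w$. This ratio is $r$ at the root, so

$${\rm rank}\,A_a\le\lambda_ar+4k .\tag{14}$$

**(ii) Overlapping.** Placing the parts in orthogonal bath subspaces would cost at least $r$ dimensions. We show that each part after the first needs only $k$ new dimensions, however large its rank.

Let $p=\max_a{\rm rank}\,A_a$, write $A_a=R_a^\dagger R_a$ with $R_a$ of size $p\times r$, and set $W_1=R_1$. Suppose $W_1,\dots,W_b$ have $m_b=p+(b-1)k$ rows and satisfy $W_a^\dagger W_a=A_a$ and $\Psi(W_a^\dagger W_{a'})=0$ for $a\neq a'$. Consider the $m_b\times p$ matrices $X$ with operator norm $\|X\|\le1$ and

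$$\Psi(W_a^\dagger XR_{b+1})=0,\qquad a=1,\dots,b.\tag{15}$$

These are at most $bk^2$ homogeneous complex-linear equations. The admissible matrices form a compact convex set containing zero. Let $X$ be an extreme point, and suppose that $\delta$ of its $p$ singular values are less than one.

Let $Z\subset\mathbb C^p$ be the span of the corresponding right singular vectors, and let $Z'\subset\mathbb C^{m_b}$ be the orthogonal complement of $X(Z^\perp)$. Then $\dim Z=\delta$ and $\dim Z'=(b-1)k+\delta$. The matrix $X$ is the direct sum of an isometry on $Z^\perp$ and a strict contraction from $Z$ to $Z'$. Every small perturbation of the second block preserves $\|X\|\le1$. By extremality, no nonzero perturbation of that block can solve Eq. (15), so

$$\delta\,[(b-1)k+\delta]\le bk^2,\qquad\text{and hence}\qquad\delta\le k .$$

We can therefore write $I_p-X^\dagger X=E^\dagger E$ with $E$ of size $k\times p$. Append $k$ zero rows to each of $W_1,\dots,W_b$, and set

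$$W_{b+1}=\begin{pmatrix}X\\E\end{pmatrix}R_{b+1}.$$

Then $W_{b+1}^\dagger W_{b+1}=A_{b+1}$, and the new cross terms vanish under $\Psi$ by Eq. (15) and its adjoint. The induction ends with $p+(s-1)k$ rows, and further zero rows may be added freely. By Eq. (12), the resulting matrices solve Eqs. (8) and (9).

Inserting Eqs. (14) and (13) gives the third and main result: *Eqs. (8) and (9) are solvable, and hence $\sigma$ exactly realizes every channel of Kraus rank at most $r$ on a $k$-dimensional input space, whenever*

$$m\ge k(s+3)+r\lambda_1 .\tag{16}$$

*If $s$ is a power of two and all $\lambda_a=1/s$, it suffices that*

$$m\ge ks+(r-k)/s .\tag{17}$$

With $r=kd$, universality thus requires the larger of $ks$ and $kd\lambda_1$, and it is guaranteed by their sum plus $3k$.

**(iii) Randomizing.** We now take $k=d$ large and set

$$m=\lceil d^{3/2}\rceil,\qquad s=\lfloor\sqrt d-3d^{1/6}\rfloor,\qquad\lambda_a=1/s,\qquad h=\lceil d^{5/3}\rceil .$$

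We treat the $h$ largest Kraus operators exactly and mix the others with a random unitary. Random Kraus representations have been used for related purposes in Refs. [9,16]. Here the randomness serves only to prove that one suitable $U$ exists.

First apply Eq. (10) to $A=I_r$ with $\theta=1-4d^{-1/3}$. If $A'=R^\dagger R$, the operators $\theta^{-1/2}\sum_iR_{ji}M_i$ define a channel $\Phi'$. In the same way $A''$ defines a channel $\Phi''$, and $\Phi=\theta\Phi'+(1-\theta)\Phi''$. For large $d$, the Kraus rank of $\Phi'$ is at most $d^2-4d^{5/3}+d\le sm$. At the cost of an error $4d^{-1/3}$, and after padding with zero operators, we may therefore assume $r=sm$.

Choose the $M_i$ orthogonal in the Frobenius inner product and ordered by decreasing norm. Since $\sum_i\|M_i\|_F^2=d$,

$$\|M_i\|_F^2\le d/h\qquad(i>h).\tag{18}$$

On $h\times h$ matrices, consider the map $X\mapsto\Psi(X\oplus0)\oplus{\rm Tr}X$, whose values have size $d+1$. For large $d$ we have $m\ge(d+1)(s+3)+h/s$. By Eq. (16), there are $m\times h$ matrices $P_a$ that solve Eqs. (8) and (9) for this map. In particular, ${\rm Tr}\,P_a^\dagger P_b=\delta_{ab}h/s$.

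Stacked vertically, the $P_a$ form an $sm\times h$ isometry $P$. Complete it to a unitary $(P\ \ Q)$. Let $V$ be Haar distributed on $U(N)$, where $N=sm-h$, and let $W_a=(P_a\ \ Q_aV)$ be the $s$ row blocks of $(P\ \ QV)$. Equation (8) holds for every $V$. Unitarity also gives ${\rm Tr}\,W_a^\dagger W_b=m\delta_{ab}$, and hence ${\rm Tr}\,Q_a^\dagger Q_b=\delta_{ab}N/s$. Averaging over $V$,

$$\mathbb E\,W_a^\dagger W_b=P_a^\dagger P_b\oplus(\delta_{ab}/s)I_N .$$

Thus Eq. (9) holds on average, which means $\mathbb E\,T^\dagger T=I$.

Fix a unit vector $x=\sum_ax_a\otimes|a\rangle$ and let $f(V)=\|Tx\|$, so that $\mathbb Ef^2=1$. Replacing $V$ by $V'$ changes each $W_a$ by a matrix $\Delta_a$ supported on the columns $i>h$, with $\sum_a\|\Delta_a\|_F^2=\|V-V'\|_F^2$. By the Cauchy-Schwarz inequality, orthogonality of the $M_i$, and Eq. (18), the squared norm of the change in $Tx$ is

$$s\sum_j\Big\|\sum_{a,i}(\Delta_a)_{ji}M_ix_a\Big\|^2\le s\sum_{j,a}\Big\|\sum_i(\Delta_a)_{ji}M_i\Big\|_F^2\le\frac{sd}{h}\|V-V'\|_F^2 .$$

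Every function on $U(N)$ that is $L$-Lipschitz in the Frobenius norm satisfies $\Pr(|f-\mathbb Ef|\ge u)\le2e^{-Nu^2/(12L^2)}$ [17]. Here $L^2=sd/h$, $N\ge sm/2$ and $m\ge sd$, so

$$\Pr(|f-\mathbb Ef|\ge u)\le2e^{-shu^2/24}.$$

Integrating this bound gives $0\le1-\mathbb Ef\le{\rm Var}f\le48/(sh)$. At $u=12\sqrt{d/h}$ the failure probability is at most $2e^{-6sd}$.

The unit sphere of $\mathbb C^{sd}$ has a $\frac14$-net of at most $9^{2sd}<e^{5sd}$ points. The norm of a Hermitian matrix is at most twice the largest absolute value of its quadratic form on such a net. A union bound therefore yields a $V$ with

$$\|T^\dagger T-I\|=O\big(\sqrt{d/h}\big)=O(d^{-1/3}).$$

The isometry $T'=T(T^\dagger T)^{-1/2}$ then satisfies $\|T-T'\|=O(d^{-1/3})$. Since $T$ reproduces the channel exactly, $T'$ does so to within $(\|T\|+1)\|T-T'\|$ in diamond norm. This gives the fourth result: *a single bath state of dimension $\lceil d^{3/2}\rceil$ realizes every channel on a $d$-level system with error $O(d^{-1/3})$, uniformly in the channel.* By the second result, no state that is universal with vanishing error has a smaller leading constant.

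***Results:*** We first count qubits. Let $d=2^n$ and $k=2^\kappa$, and let the bath consist of $q_0$ qubits in $|0\rangle$ and $q_1$ maximally mixed qubits. By Eq. (6), universality requires

$$q_0\ge\kappa,\qquad q_0+2q_1\ge n+\kappa .\tag{19}$$

Under these conditions each of the two terms in Eq. (17) is at most $2^{q_0+q_1}$. Hence *every register that satisfies Eq. (19) becomes exactly universal when one pure qubit is added.* One maximally mixed qubit replaces two pure ones until only $\kappa+1$ pure qubits remain.

For unrestricted inputs, $n+1$ pure and $\lceil n/2\rceil$ mixed qubits suffice. The total is below the Stinespring count $2n$ for every $n\ge4$. It is one more than the lower bound $\lceil3n/2\rceil$, which holds for every universal state. That lower bound persists for errors $\epsilon<\frac14$, because then $m^2>d^3/2$. With the fourth result, it follows that *for each fixed $0<\epsilon<\frac14$ and all large $n$, the smallest bath that is universal with error $\epsilon$ has exactly $\lceil3n/2\rceil$ qubits.*

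These counts can be compared with purification. One trajectory of the damped two-site Ising model in Ref. [11] needs one bath qubit by Eq. (1), instead of two. For $n\ge2$, the $n$ qubits that purification spends on one trajectory suffice to evolve every state in a subspace of dimension $2^{\lfloor n/2\rfloor-1}$, without knowing which state is supplied.

A universal state also serves an entire family of channels $\Phi_t$ with $\Phi_0$ the identity, Markovian or not. If $U(t)$ realizes $\Phi_t$ and $U(0)=I$, then $U(t')U(t)^\dagger$ advances the correlated system and bath from $t$ to $t'$. As in purification, no intermediate measurement or reset is needed.

Our first model shows that tailoring $\sigma$ to the channel saves little. It adapts the example of Ref. [5], which resets $d-1$ levels, by resetting only half of them. Let $\Pi$ be a projector of rank $\lfloor d/2\rfloor$, and define

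$$\Phi(\rho)={\rm Tr}(\Pi\rho)\,|0\rangle\langle0|+{\rm Tr}[(I-\Pi)\rho]\,I_d/d .$$

This one channel performs both tasks, with $k=\lfloor d/2\rfloor$ and $D=d\lceil d/2\rceil$. By Eq. (5), every realization with error $\epsilon$ has

$$m^2\ge(1-2\epsilon)\,d\lfloor d^2/4\rfloor .$$

For even $d$ and $\epsilon=0$ the inequality is strict. Indeed, the Kraus rank $(d^2+d)/2$ is at most $ms$, while Eq. (3) gives $s\le2m/d$. Thus $m>d^{3/2}/2$, and at least $\lfloor3n/2\rfloor$ bath qubits are needed. In the other direction, Eq. (16) with $s=\lceil\sqrt d\rceil$ equal weights realizes every channel with $m=2d^{3/2}+O(d)$. Consequently, *the smallest dimension in which every channel on a $d$-level system has a mixed-bath realization is $\Theta(d^{3/2})$.*

Our second model is Markovian. Take $n$ spins with no Hamiltonian and with the Lindblad operators

$$\sqrt\gamma\,\sigma_-^{(i)},\qquad\sqrt\gamma\,|1\rangle\langle1|^{(1)}\sigma_+^{(i)},\qquad i=2,\dots,n .$$

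The first spin switches the others between damping at zero and at infinite temperature. Fix $t>0$ and put $y=e^{-\gamma t}$.

When the first spin is in $|0\rangle$, each other spin has the Kraus operators $M_0={\rm diag}(1,\sqrt y)$ and $M_1=\sqrt{1-y}\,|0\rangle\langle1|$. The four products $M_i^\dagger M_l$ are linearly independent, and so are their tensor products. On this input subspace $\Psi$ is therefore injective, with $r=d/2$. Every exact realization has the form of Eq. (7) and obeys Eq. (9), because all Kraus representations of a channel span the same space. Injectivity gives $W_a^\dagger W_b=\delta_{ab}\lambda_aI_r$, and hence $m\ge sd/2$.

When the first spin is in $|1\rangle$, each other spin undergoes a Pauli channel with the probabilities

$$\tfrac14(1+y)^2,\qquad\tfrac14(1-y^2),\qquad\tfrac14(1-y^2),\qquad\tfrac14(1-y)^2 .$$

All four are positive, so the Kraus rank on this subspace is $d^2/4$, and $ms\ge d^2/4$. Multiplying the two inequalities shows that *at every time $t>0$, an exact realization of this two-body Lindblad evolution needs $m^2\ge d^3/8$.* For $n\ge4$ this forces $m>d$, so the question of Ref. [5] about Markovian channels has a negative answer.

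The bound is robust at later times. The reset fails with probability at most $ny$. The normalized Choi state on the second subspace is within trace distance $ny$ of a maximally mixed state with $D=d^2/4$. Equation (5) then gives $m^2\ge(1-2\epsilon-2ne^{-\gamma t})\,d^3/8$ for error $\epsilon$.

***Conclusions:*** A bath needs empty levels to absorb entropy and populated levels to supply it. For a bath state of rank $s$ with equal weights, these needs cost dimensions $sd$ and $d^2/s$. We have shown that, up to a constant factor, nothing more is required. The optimum for arbitrary inputs is therefore of order $d^{3/2}$, the geometric mean of Lloyd's value and Stinespring's. For a known trajectory it is $\lceil\sqrt d\rceil$.

These results concern register size. We do not bound gate counts or claim that $U(t)$ is smooth in time, and the unitaries must be computed from the dynamics, as in Ref. [11]. It remains open whether the additional pure qubit is needed for exact universality, and which constant between $\frac12$ and $2$ is optimal when the bath state may depend on the channel.
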